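\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\oF}{\overline F}
\newcommand{\tF}{\widetilde F}

\title{Poissonian interacting trajectories from three martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Moran model of size $N$ with strong selection, in which beneficial mutations occur at a rate of order $1/\log N$ per generation. Hermann, Gonz\'alez Casanova, Soares dos Santos, T\'obi\'as and Wakolbinger proved that the logarithmic sizes of the clones converge to a Poissonian system of interacting trajectories, jointly with the fitnesses of the clones, the mean fitness and the tree of mutations. We give a short, self-contained proof of their theorem. It applies Dynkin's formula to three functions: the mean fitness, the logarithm of a clone size, and a geometric function of a clone size. It needs neither couplings with branching processes nor an analysis of selective sweeps. The mean fitness is shown to converge in the Skorokhod $\mathrm M_1$-topology, which is finer than the $\mathrm M_2$-topology of the original statement.
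\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In an asexual population, beneficial mutations that are present at the same time compete with each other. This is known as clonal interference \cite{GL98}. Hermann et al.\ \cite{HGSTW} showed that, on a logarithmic scale, the competition is described by a system of broken lines, the \emph{Poissonian system of interacting trajectories} (PIT). The purpose of this paper is to give a simpler proof of that scaling limit, \cite[Theorem~2.7]{HGSTW}.

\smallskip
\textbf{Heuristics and scaling regime.}
Measure time in units of $\log N$ generations, so that mutations arrive at a rate of order one. Measure the size of a clone by its logarithm to base $N$, called its height. The expected growth rate per individual of a clone is \emph{exactly} its fitness minus the mean fitness, whatever the state of the population. As long as the clone is alive, its height should therefore be close to $\ell_i-\Phi$. Here $\ell_i$ is a straight line whose slope is the fitness of the clone, and $\Phi$ is the time integral of the mean fitness.

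The function $\Phi$ is the same for all clones, and it need not be computed from the dynamics. Since there are $N$ individuals and boundedly many clones, the largest height is always close to $1$. Thus $\Phi+1$ has to be the upper envelope of the lines. A selective sweep is a corner of this envelope and requires no separate treatment.

\smallskip
\textbf{Main result.}
We turn this heuristic into a proof of Theorem~\ref{thm:main}, which contains all four assertions of \cite[Theorem~2.7]{HGSTW}. As there, the law of the fitness increments is an arbitrary distribution on $(0,\infty)$. Two improvements come for free: the mean fitness converges in the $\mathrm M_1$-topology, and the mutation times may form any renewal process with atomless gaps (Remark~\ref{rem:renewal}). We use only Dynkin's formula, Doob's inequality and textbook facts on weak convergence. The results of \cite{HGSTW} on the long-time behaviour of the PIT are not discussed here.

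\smallskip
\textbf{Related work.}
The proof in \cite{HGSTW} is the only earlier one that we know. It cuts time at the mutations and at the beginning and end of each sweep. Between sweeps, each clone is enclosed between two Galton--Watson processes by means of a stochastic domination theorem. Sweeps are handled by a time change and further comparisons. The pieces are joined by two nested inductions, which require systems with general initial configurations. Decompositions into phases of this kind are also used in \cite{C06,DM11,CMT21}, and in the recent study \cite{BHTW} of a single sweep under moderate selection. From \cite{HGSTW} we keep the idea of conditioning on the times and increments of the mutations, and of comparing the Moran model with a system of trajectories driven by the model's own survival indicators.

The other ingredients have precedents as well. The description of the PIT by an upper envelope is the \emph{continued lines representation}. It is due to the authors of \cite{HGSTW} and is used for algorithmic purposes by Friedl, Nemkin and T\'obi\'as \cite[Section~2.1]{FNT}; we include a proof. Recovering the competition term from a constraint on the maximal exponent is the principle behind the constrained Hamilton--Jacobi equations of adaptive dynamics \cite{DJMP05}. Semimartingale decompositions of logarithmic population sizes appear in \cite{CMMT23}, and martingales compensated by the integrated mean fitness are central in \cite{S17}. The upward drift of the mean fitness is Fisher's fundamental theorem \cite{F30}; see \cite{YEC10} for Moran models. The test function $q^x$ is de Moivre's, from the ruin problem. Our contribution is to combine these into an approximation (Proposition~\ref{prop:lines}) that holds throughout the life of each clone, whatever the other clones do.

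\smallskip
\textbf{Structure of the paper.}
Section~\ref{sec:model} defines the two models and states the theorem. Section~\ref{sec:prep} describes the limit in terms of lines and records the generator of the Moran model. The theorem is proved in Section~\ref{sec:proof}.

\section{Model and main result}\label{sec:model}

\subsection{The limiting system}
An \emph{input} consists of times $0=T_0<T_1<\cdots$ tending to infinity, increments $A_i>0$ and marks $B_i\in\{0,1\}$, $i\ge1$. We always put $B_0:=1$. The following definition collects \cite[Definitions 2.1, 2.4 and 2.6]{HGSTW}.

\begin{defn}[Interacting trajectories]\label{def:PIT}
The system with a given input is the family $\mathscr H=(H_i)_{i\in\N_0}$ of continuous, piecewise linear functions $H_i:\R_+\to[0,1]$, with right slopes $V_i$, that starts from $H_i(0)=\1_{\{i=0\}}$, $V_i(0)=0$, and whose slopes change only in the following ways.
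\begin{enumerate}
\item[(R1)] At time $T_i$, $i\ge1$, the slope $V_i$ is set to $A_iB_i$.
\item[(R2)] A trajectory that descends to $0$ is frozen there.
\item[(R3)] If some trajectory ascends to $1$ at time $t$, then $v^*:=\max\{V_j(t-):H_j(t)=1\}$ is subtracted from the slope of every trajectory of positive height.
\end{enumerate}
The \emph{resident} $\rho(t)$ is the index $i$ with $(H_i(t),V_i(t))=(1,0)$. The \emph{fitnesses} and the \emph{resident fitness} are
\[
M_0:=0,\qquad M_i:=M_{\rho(T_i)}+A_i,\qquad F(t):=M_{\rho(t)} .
\]
The \emph{tree of mutations} $\mathscr G$ is the tree on $\N_0$ in which $\rho(T_i)$ is the parent of $i\ge1$.
\end{defn}

Lemma~\ref{lem:lines} below shows that these objects are well defined. Fix $\lambda>0$ and a probability measure $\gamma$ on $(0,\infty)$. The $\mathrm{PIT}(\lambda,\gamma)$ is the system with the following random input. The times $T=(T_i)_{i\ge1}$ form a Poisson process of rate $\lambda$. The increments $A=(A_i)_{i\ge1}$ are i.i.d.\ with law $\gamma$ and independent of $T$. Given $(T,A)$, the marks are independent and $B_i=1$ with probability $A_i/(1+A_i)$.

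\subsection{The Moran model and its scaling limit}
We use the model of \cite[Section~3.2]{HGSTW}, with $N\ge3$ and with $\log N$ generations as the unit of time. Let $X_i^N(t)$ be the number of individuals of type $i$ at time $t$, and let $M_i^N$ be their fitness. Initially all $N$ individuals have type $0$, and $M_0^N=0$. With $(T,A)$ as above, there are two kinds of transitions.
\begin{itemize}
\item \emph{Mutation.} At time $T_i$ a uniformly chosen individual, whose type we call $\mathfrak p_N(i)$, changes to the new type $i$. This type has fitness $M_i^N:=M^N_{\mathfrak p_N(i)}+A_i$.
\item \emph{Resampling.} For $j\ne k$, one individual of type $k$ is replaced by one of type $j$ at rate
\[
\frac{\log N}{N}\,X_j^NX_k^N\big(1+(M_j^N-M_k^N)^+\big).
\]
\end{itemize}
Let $G^N$ be the tree on $\N_0$ in which $\mathfrak p_N(i)$ is the parent of $i\ge1$. The heights and the mean fitness are
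\[
H_i^N(t):=\frac{\log(1+X_i^N(t))}{\log N},\qquad
\oF^N(t):=\frac1N\sum_{i}X_i^N(t)M_i^N .
\]
These paths lie in the space $\cD$ of c\`adl\`ag functions from $\R_+$ to $\R_+$. (A height may exceed $1$ by at most $1/(N\log N)$, so it makes no difference whether heights are truncated at $1$.)

\begin{theorem}\label{thm:main}
Let $\mathscr H$ be the $\mathrm{PIT}(\lambda,\gamma)$ and let $i\in\N$. As $N\to\infty$, the following convergences hold jointly in distribution:
\begin{enumerate}
\item[(a)] $(H_j^N)_{j\in\N_0}\to\mathscr H$ in $\cD^{\N_0}$, with the product of the Skorokhod $\mathrm J_1$-topologies;
\item[(b)] $(M_1^N,\dots,M_i^N)\to(M_1,\dots,M_i)$ in $\R^i$;
\item[(c)] $\oF^N\to F$ in $\cD$ with the $\mathrm M_1$-topology, and hence with the $\mathrm M_2$-topology;
\item[(d)] $G^N|_{\{0,\dots,i\}}\to\mathscr G|_{\{0,\dots,i\}}$ in the discrete topology.
\end{enumerate}
\end{theorem}

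\section{Lines in the limit, martingales in the prelimit}\label{sec:prep}

\subsection{The limiting system as an upper envelope}
For a given input, put
\begin{equation}\label{eq:deflines}
\begin{gathered}
\Phi(t):=\int_0^tF(s)\dd s,\qquad I(t):=\{i\ge0: T_i\le t,\ B_i=1\},\\
\ell_0(t):=1,\qquad \ell_i(t):=\Phi(T_i)+M_i\,(t-T_i)\quad(i\ge1).
\end{gathered}
\end{equation}

\begin{lemma}[Continued lines]\label{lem:lines}
For every input, the objects of Definition~\ref{def:PIT} are well defined, and $F\in\cD$ is nondecreasing with $F(0)=0$. The lines $\ell_i$ are pairwise distinct, and
\begin{equation}\label{eq:envelope}
H_i(t)=\1_{\{i\in I(t)\}}\big(\ell_i(t)-\Phi(t)\big)^+,\qquad
\Phi(t)+1=\max_{i\in I(t)}\ell_i(t).
\end{equation}
\end{lemma}

\begin{proof}
At positive heights, slopes can only decrease. So each trajectory ascends to $1$ at most once and descends to $0$ at most once. The rules are thus applied finitely often in bounded time, and they determine the system. After each use of (R3), the largest slope at height $1$ is $0$. Hence $\max_iH_i\equiv1$, and at every time some trajectory is in state $(1,0)$.

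Let $f(t)$ be the sum of the values $v^*>0$ used in $[0,t]$, and put $m_0:=0$, $m_i:=f(T_i)+A_i$. For the moment, define $\Phi$ and $\ell_i$ with $(f,m_i)$ in place of $(F,M_i)$. If $B_i=1$, then from $T_i$ until its descent to $0$ the trajectory $H_i$ has slope $m_i-f$, so it equals $\ell_i-\Phi$. This function is concave and therefore does not become positive again. This proves the first identity in \eqref{eq:envelope}. The second follows from $\max_iH_i\equiv1$.

If $j<i$ and $m_j=m_i$, then $m_j>f$ on $[T_j,T_i]$, so $\ell_j(T_i)>\Phi(T_i)=\ell_i(T_i)$. Thus the lines are distinct. A trajectory in state $(1,0)$ at time $t$ belongs to the line of slope $f(t)$ through $(t,\Phi(t)+1)$. Hence $\rho(t)$ is unique and $m_{\rho(t)}=f(t)$. In particular $m_i=m_{\rho(T_i)}+A_i$ with $\rho(T_i)<i$, which gives $m_i=M_i$ and $f=F$.
\end{proof}

\begin{lemma}[Mutations avoid the corners]\label{lem:generic}
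Almost every $(T,A)$ has the following property. For each $i\ge1$ there is $\eta\in(0,T_{i+1}-T_i)$ such that, for every choice of the marks,
\begin{equation}\label{eq:generic}
H_j(t)\le1-2\eta\qquad\text{for all } j\ne\rho(T_i),\ t\in[T_i,T_i+\eta].
\end{equation}
In particular, $H_i(T_i+\eta)=A_iB_i\eta$.
\end{lemma}

\begin{proof}
Fix $B_1,\dots,B_{i}$. The distinct lines $\ell_0,\dots,\ell_{i-1}$ are determined by $(T_j,A_j)_{j<i}$, and they cross at finitely many times. The gap $T_i-T_{i-1}$ is independent of these data and has no atoms, so almost surely $T_i$ is not a crossing time. By \eqref{eq:envelope}, only the resident then has height $1$ at $T_i$. By continuity, \eqref{eq:generic} holds for all small $\eta$. Take the least such $\eta$ chosen for the $2^i$ values of $(B_1,\dots,B_i)$; later marks have no effect before $T_{i+1}$. The last assertion holds because (R3) is not used in $(T_i,T_i+\eta]$.
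\end{proof}

\subsection{The generator of the Moran model}\label{sec:generator}
\emph{From now on we fix $(T,A)$ with the property in Lemma~\ref{lem:generic}, and all probabilities are conditional on $(T,A)$.} Let $(\cF_t)$ be the filtration of the Moran model. We write ``whp'' for ``with probability tending to $1$ as $N\to\infty$''. For processes we write
\[
U^N\approx W^N\qquad\text{if}\qquad \sup_{t\le u}|U^N(t)-W^N(t)|\to0\ \text{ in probability for every } u>0 .
\]
Given a horizon $u$, let $n$ be the number of mutations in $[0,u]$ and let $K:=1+A_1+\dots+A_n$. Up to time $u$ all fitnesses lie in $[0,K-1]$. Constants in $O(\cdot)$ are deterministic and do not depend on $N$.

On $[0,u]$ the state, meaning the clone sizes and fitnesses, takes finitely many values. Let $g$ be a function of the state and $g_t$ its value at time $t$. Let $\cL g$ be the sum, over all resampling transitions, of the rate times the increment of $g$. Let $\Gamma g$ be the same sum with squared increments. Dynkin's formula \cite[Chapter~4]{EK86}, applied between mutations, gives
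\begin{equation}\label{eq:dynkin}
g_t=g_0+\int_0^t(\cL g)_s\dd s+\sum_{j\ge1:\,T_j\le t}\big(g_{T_j}-g_{T_j-}\big)+Z_t ,
\end{equation}
where $Z$ is a martingale with $Z_0=0$ and $\langle Z\rangle_t=\int_0^t(\Gamma g)_s\dd s$. By Doob's inequality,
\begin{equation}\label{eq:doob}
\E\Big[\sup_{t\le u}Z_t^2\Big]\le4u\,\max\Gamma g .
\end{equation}

When $X_i^N=x\ge1$, resampling raises $X_i^N$ by one at rate $x\beta_i\log N$ and lowers it by one at rate $x\delta_i\log N$, where
\[
\beta_i:=\sum_{j\ne i}\frac{X_j^N}N\big(1+(M_i^N-M_j^N)^+\big),\qquad
\delta_i:=\sum_{j\ne i}\frac{X_j^N}N\big(1+(M_j^N-M_i^N)^+\big).
\]
These satisfy
\begin{equation}\label{eq:rates}
\beta_i-\delta_i=M_i^N-\oF^N,\qquad
1-\frac xN\le\beta_i,\delta_i\le K\Big(1-\frac xN\Big).
\end{equation}
For $q\in(0,1)$ and $X_i^N=x\ge1$ we obtain
\begin{equation}\label{eq:moivre}
\cL\, q^{X_i^N}=(1-q)\,x\,q^{x-1}\,(\delta_i-q\beta_i)\log N .
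\end{equation}
When $X_i^N=0$, resampling does not affect type $i$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline}
Section~\ref{sec:martingales} shows that the mean fitness is nearly monotone, and that the height of a living clone is nearly the integral of its relative fitness. In Section~\ref{sec:approx} we deduce that the Moran model nearly satisfies \eqref{eq:envelope}, with marks recording which clones survive for a short time. It is then close to the system of trajectories with these marks. Section~\ref{sec:marks} finds the limit law of the marks, and Section~\ref{sec:completion} concludes.

\subsection{The mean fitness and the heights}\label{sec:martingales}

\begin{lemma}[The mean fitness is nearly monotone]\label{lem:fisher}
There are nondecreasing c\`adl\`ag processes $\tF^N$ with $\tF^N(0)=0$ and $\tF^N\approx\oF^N$.
\end{lemma}

\begin{proof}
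Apply \eqref{eq:dynkin} to $g=\oF^N$ and put $\tF^N:=\oF^N-Z$. The $j$th mutation raises $\oF^N$ by $A_j/N$. The neutral terms of the drift cancel by antisymmetry, which leaves
\[
\cL\oF^N=\frac{\log N}{N^2}\sum_{j,k}X_j^NX_k^N\big((M_j^N-M_k^N)^+\big)^2\ge0 .
\]
So $\tF^N$ is nondecreasing. The total resampling rate is at most $KN\log N$, and each transition changes $\oF^N$ by at most $K/N$. Thus $\Gamma\oF^N\le K^3(\log N)/N$, and $Z\approx0$ by \eqref{eq:doob}.
\end{proof}

Put $\theta_N:=(\log\log N)^{-1/4}$.

\begin{lemma}[Heights integrate the relative fitness]\label{lem:height}
For $i\ge0$ and $u>0$, the error
\[
R:=\sup_{t\le u}\Big|H_i^N(t)-\1_{\{i=0\}}-\int_0^t\big(M_i^N-\oF^N(s)\big)\1_{\{X_i^N(s)>0\}}\dd s\Big|
\]
satisfies $\E[R]=O(\theta_N^2)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:dynkin} to $g=H_i^N$. When $X_i^N=x\ge1$, resampling changes $H_i^N$ by at most $1/(x\log N)$, so $\Gamma H_i^N\le2K/\log N$. By \eqref{eq:doob}, the martingale contributes $O((\log N)^{-1/2})$ to $\E[R]$. The initial value and the $n$ mutations contribute $O(1/\log N)$. For $X_i^N=x\ge1$ the drift is
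\[
\cL H_i^N=\beta_i\,x\log\frac{x+2}{x+1}-\delta_i\,x\log\frac{x+1}{x} .
\]
The factors multiplying $\beta_i$ and $\delta_i$ both lie in $[1-2/x,1]$. With $k:=\theta_N^{-2}=\sqrt{\log\log N}$, we get from \eqref{eq:rates}
\[
\big|\cL H_i^N-(M_i^N-\oF^N)\big|\le\frac{2K}x\le2K\theta_N^2+2K\,\1_{\{x\le k\}} .
\]

It remains to bound the time that $X_i^N$ spends in $[1,k]$. Take $q:=1/(2K)\le1/2$. By \eqref{eq:rates} we have $\delta_i-q\beta_i\ge\frac12(1-x/N)$. Since $k\le N/2$, \eqref{eq:moivre} shows that in every state
\[
\cL\,q^{X_i^N}\ge\tfrac18\,q^k\,\1_{\{1\le X_i^N\le k\}}\log N .
\]
Now take expectations in \eqref{eq:dynkin} for $g=q^{X_i^N}$. As $g$ takes values in $[0,1]$, we have $\E\int_0^u(\cL g)_s\dd s\le n+1$. Therefore
\[
\E\int_0^u\1_{\{1\le X_i^N(s)\le k\}}\dd s\le\frac{8(n+1)(2K)^{k}}{\log N}=(\log N)^{-1+o(1)}=O(\theta_N^2).\qedhere
\]
\end{proof}

\subsection{The Moran model as an approximate upper envelope}\label{sec:approx}
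Define the marks
\[
B_0^N:=1,\qquad B_i^N:=\1_{\{X_i^N(T_i+\theta_N)>0\}}\quad(i\ge1).
\]
Define $\Phi^N$, $I^N$ and $\ell_i^N$ as in \eqref{eq:deflines}, with $\oF^N,B_i^N,M_i^N$ in place of $F,B_i,M_i$.

\begin{prop}\label{prop:lines}
For all $i\ge0$,
\begin{equation}\label{eq:approxenvelope}
H_i^N\approx\1_{\{i\in I^N(\cdot)\}}\big(\ell_i^N-\Phi^N\big)^+,\qquad
\Phi^N+1\approx\max_{j\in I^N(\cdot)}\ell_j^N .
\end{equation}
\end{prop}

\begin{proof}
Both sides of the first relation vanish before $T_i$, so fix $u\ge T_i$. Let $\zeta\in(T_i,\infty]$ be the extinction time of type $i$, and put
\[
Y(t):=\ell_i^N(t)-\Phi^N(t)=\1_{\{i=0\}}+\int_{T_i}^t\big(M_i^N-\oF^N(s)\big)\dd s .
\]
An extinct type never reappears. Hence, with $R$ as in Lemma~\ref{lem:height},
\begin{equation}\label{eq:stopped}
|H_i^N(t)-Y(t\wedge\zeta)|\le R\qquad\text{for }t\in[T_i,u].
\end{equation}
If $B_i^N=0$, then $i\ge1$ and $\zeta\le T_i+\theta_N$. So $H_i^N\le K\theta_N+R$ on $[T_i,u]$, as required.

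Suppose that $B_i^N=1$. Up to time $\zeta\wedge u$, \eqref{eq:stopped} and $H_i^N\ge0$ give $|H_i^N-Y^+|\le R$. If $\zeta<u$, then $H_i^N=0$ on $[\zeta,u]$ and $Y(\zeta)\le R$. We claim that
\begin{equation}\label{eq:noreturn}
Y\le R+u\,(R/\theta_N+2S)\ \text{ on }[\zeta,u],\qquad\text{where } S:=\sup_{t\le u}|\oF^N(t)-\tF^N(t)| .
\end{equation}
For $i=0$ this is clear, as $Y$ is nonincreasing. For $i\ge1$ we have $Y(T_i)=0$ and $\zeta-T_i>\theta_N$. So there is $s\in[T_i,\zeta]$ with $M_i^N-\oF^N(s)\le R/\theta_N$. Since $\tF^N$ is nondecreasing, $M_i^N-\oF^N\le R/\theta_N+2S$ on all of $[s,u]$, and \eqref{eq:noreturn} follows. The bound in \eqref{eq:noreturn} tends to $0$ in probability by Lemmas~\ref{lem:fisher} and~\ref{lem:height}. This proves the first relation.

At any time in $[0,u]$, the largest clone has between $N/(n+1)$ and $N$ members. Thus $\max_jH_j^N\approx1$. Taking the maximum over $i\le n$ in the first relation yields the second.
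\end{proof}

From now on, a hat denotes an object of the system of interacting trajectories with input $(T_i,A_i,B_i^N)_{i\ge1}$. Such objects depend on $N$ through the marks only.

\begin{prop}\label{prop:close}
We have $\Phi^N\approx\widehat\Phi$ and $H_j^N\approx\widehat H_j$ for all $j\ge0$. For each $i\ge1$, whp $\mathfrak p_N(i)=\widehat\rho(T_i)$ and $M_i^N=\widehat M_i$.
\end{prop}

\begin{proof}
We use induction on $i\ge1$. Suppose that, for all $j<i$, we have $\ell_j^N\approx\widehat\ell_j$ and whp $M_j^N=\widehat M_j$. This is trivial for $i=1$. The two systems have the same sets $I(t)$, and for $t<T_i$ these contain only indices $j<i$. Comparing the second relations in \eqref{eq:envelope} and \eqref{eq:approxenvelope}, and then the first, we find
\begin{equation}\label{eq:induction}
\sup_{t<T_i}|\Phi^N(t)-\widehat\Phi(t)|\to0,\qquad
\max_{j<i}\,\sup_{t<T_i}|H_j^N(t)-\widehat H_j(t)|\to0
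\end{equation}
in probability. By \eqref{eq:generic} and the continuity of $\widehat H_j$, whp $H_j^N(T_i-)\le1-\eta$ for all $j\ne\widehat\rho(T_i)$. So just before $T_i$, whp all but at most $iN^{1-\eta}$ individuals have type $\widehat\rho(T_i)$. The mutating individual is chosen uniformly, so whp $\mathfrak p_N(i)=\widehat\rho(T_i)$, and hence whp $M_i^N=\widehat M_i$. By \eqref{eq:induction} and continuity, $\Phi^N(T_i)-\widehat\Phi(T_i)\to0$ in probability. Therefore $\ell_i^N\approx\widehat\ell_i$, which completes the induction step. Since $T_i\to\infty$, \eqref{eq:induction} gives the remaining assertions.
\end{proof}

\subsection{The law of the marks}\label{sec:marks}

\begin{prop}\label{prop:marks}
The sequence $(B_i^N)_{i\ge1}$ converges in distribution in $\{0,1\}^{\N}$ to a sequence of independent variables $B_i$ with $\P(B_i=1)=A_i/(1+A_i)$.
\end{prop}

\begin{proof}
Fix $i\ge1$, let $\eta$ be as in Lemma~\ref{lem:generic}, and put $q:=1/(1+A_i)$. Consider the stopping time
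\[
\sigma:=(T_i+\eta)\wedge\inf\big\{t\ge T_i: X^N_{\mathfrak p_N(i)}(t)<N-iN^{1-\eta}\big\}.
\]
On $[T_i,\sigma)$ the parent type makes up all but a fraction $O(N^{-\eta})$ of the population. So $\beta_i=1+A_i+O(N^{-\eta})$ and $\delta_i=1+O(N^{-\eta})$ there, and thus $\delta_i-q\beta_i=O(N^{-\eta})$. The function $x\mapsto xq^{x-1}$ is bounded on $\N$, no mutation occurs in $(T_i,\sigma]$, and $X_i^N(T_i)=1$. Hence \eqref{eq:dynkin}, \eqref{eq:moivre} and optional stopping give
\begin{equation}\label{eq:haldane}
\E\big[q^{X_i^N(\sigma)}\,\big|\,\cF_{T_i}\big]=q+O(N^{-\eta}\log N).
\end{equation}

By Proposition~\ref{prop:close} and \eqref{eq:generic}, whp each of the $i$ types $j\le i$ other than $\mathfrak p_N(i)$ has height at most $1-\eta$ throughout $[T_i,T_i+\eta]$. So whp $\sigma=T_i+\eta$. On $\{B_i^N=0\}$ we have $X_i^N(T_i+\eta)=0$ as soon as $\theta_N\le\eta$. On $\{B_i^N=1\}$ we have $\widehat H_i(T_i+\eta)=A_i\eta$, so $X_i^N(T_i+\eta)\ge N^{A_i\eta/2}$ outside an event of vanishing probability. Consequently
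\[
q^{X_i^N(\sigma)}-\1_{\{B_i^N=0\}}\to0
\]
in probability and, by boundedness, in $L^1$. Together with \eqref{eq:haldane}, this shows that $\P(B_i^N=0\mid\cF_{T_i})\to1/(1+A_i)$ in $L^1$. For large $N$ the marks $B_1^N,\dots,B_{i-1}^N$ are $\cF_{T_i}$-measurable. The joint law of $(B_1^N,\dots,B_i^N)$ therefore converges to the stated product law, by induction on $i$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}
We use two standard facts about the Skorokhod topologies on $\cD$; see \cite[Chapter~12]{W02}, in particular Corollary~12.5.1 and Section~12.9.
\begin{itemize}
\item The $\mathrm J_1$- and $\mathrm M_1$-topologies are given by separable metrics in which $U^N\approx W^N$ implies that the distance from $U^N$ to $W^N$ tends to $0$ in probability. The $\mathrm M_1$-topology is finer than the $\mathrm M_2$-topology.
\item Nondecreasing functions $g_N\in\cD$ converge to $g\in\cD$ in $\mathrm M_1$ if they converge at $0$ and at every continuity point of $g$.
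\end{itemize}

Let $\mathcal C$ be the set of functions $\int_0^\cdot g(s)\dd s$, where $g\in\cD$ is nondecreasing and $g(0)=0$. Give $\mathcal C$ the topology of locally uniform convergence. On a bounded time interval, the system of interacting trajectories depends on finitely many marks. So $\mathscr H$, $\Phi\in\mathcal C$, $M_j$ and $\rho(T_j)$ are continuous functions of the marks $(B_k)\in\{0,1\}^\N$. By Proposition~\ref{prop:marks}, their hatted versions converge jointly in distribution. Lemma~\ref{lem:fisher} and Proposition~\ref{prop:close} give $\int_0^\cdot\tF^N(s)\dd s\approx\Phi^N\approx\widehat\Phi$. Applying Proposition~\ref{prop:close} also to the other components, we obtain
\begin{equation}\label{eq:joint}
\Big((H_j^N)_{j\ge0},\ \big(M_j^N,\mathfrak p_N(j)\big)_{1\le j\le i},\ \int_0^\cdot\tF^N(s)\dd s\Big)
\xrightarrow{\ d\ }
\Big(\mathscr H,\ \big(M_j,\rho(T_j)\big)_{1\le j\le i},\ \Phi\Big).
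\end{equation}
This contains (a), (b) and (d).

For (c), note that the map $\int_0^\cdot g(s)\dd s\mapsto g$ is continuous from $\mathcal C$ to $(\cD,\mathrm M_1)$. Indeed, nondecreasing functions $g_N$ satisfy
\[
\frac1h\int_{t-h}^tg_N(s)\dd s\le g_N(t)\le\frac1h\int_t^{t+h}g_N(s)\dd s,\qquad 0<h<t .
\]
So convergence of the integrals implies $g_N(t)\to g(t)$ at every continuity point $t>0$ of $g$, while $g_N(0)=g(0)=0$. By the continuous mapping theorem, the last components in \eqref{eq:joint} may be replaced by $\tF^N$ and $F$. By Lemma~\ref{lem:fisher}, $\tF^N$ may in turn be replaced by $\oF^N$.

We have proved the joint convergence conditionally on $(T,A)$, for almost every $(T,A)$. Integrating bounded continuous test functions over $(T,A)$ and using dominated convergence proves Theorem~\ref{thm:main}.\qed

\begin{remark}[Renewal mutation times]\label{rem:renewal}
The Poisson law of $T$ entered only in Lemma~\ref{lem:generic}, through the independence of the gaps and the absence of atoms. Theorem~\ref{thm:main} therefore remains true if, in both models, $T$ is a renewal process with atomless gaps that is independent of $A$. This extension was anticipated in \cite[Section~2.2]{HGSTW}.
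\end{remark}

\begin{thebibliography}{99}

\bibitem{BHTW}
F.~Boenkost, F.~Hermann, A.~T\'obi\'as and A.~Wakolbinger,
Logarithmic scaling of selective sweep curves: from tents to houses,
arXiv:2605.10617 (2026).

\bibitem{C06}
N.~Champagnat,
A microscopic interpretation for adaptive dynamics trait substitution sequence models,
\emph{Stochastic Process. Appl.} \textbf{116} (2006), 1127--1160.

\bibitem{CMMT23}
N.~Champagnat, S.~M\'el\'eard, S.~Mirrahimi and V.~C.~Tran,
Filling the gap between individual-based evolutionary models and Hamilton--Jacobi equations,
\emph{J. \'Ec. polytech. Math.} \textbf{10} (2023), 1247--1275.

\bibitem{CMT21}
N.~Champagnat, S.~M\'el\'eard and V.~C.~Tran,
Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer,
\emph{Ann. Appl. Probab.} \textbf{31} (2021), 1820--1867.

\bibitem{DJMP05}
O.~Diekmann, P.-E.~Jabin, S.~Mischler and B.~Perthame,
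The dynamics of adaptation: an illuminating example and a Hamilton--Jacobi approach,
\emph{Theor. Popul. Biol.} \textbf{67} (2005), 257--271.

\bibitem{DM11}
R.~Durrett and J.~Mayberry,
Traveling waves of selective sweeps,
\emph{Ann. Appl. Probab.} \textbf{21} (2011), 699--744.

\bibitem{EK86}
S.~N.~Ethier and T.~G.~Kurtz,
\emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{F30}
R.~A.~Fisher,
\emph{The Genetical Theory of Natural Selection}, Clarendon Press, 1930.

\bibitem{FNT}
K.~Friedl, V.~Nemkin and A.~T\'obi\'as,
Resident fitness computation in linear time and other algorithmic aspects of interacting trajectories,
arXiv:2502.11561 (2025).

\bibitem{GL98}
P.~J.~Gerrish and R.~E.~Lenski,
The fate of competing beneficial mutations in an asexual population,
\emph{Genetica} \textbf{102/103} (1998), 127--144.

\bibitem{HGSTW}
F.~Hermann, A.~Gonz\'alez Casanova, R.~Soares dos Santos, A.~T\'obi\'as and A.~Wakolbinger,
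From clonal interference to Poissonian interacting trajectories,
\emph{Ann. Appl. Probab.} \textbf{35} (2025), 2823--2865; arXiv:2407.00793.

\bibitem{S17}
J.~Schweinsberg,
Rigorous results for a population model with selection I: evolution of the fitness distribution,
\emph{Electron. J. Probab.} \textbf{22} (2017); arXiv:1507.00393.

\bibitem{W02}
W.~Whitt,
\emph{Stochastic-Process Limits}, Springer, 2002.

\bibitem{YEC10}
F.~Yu, A.~Etheridge and C.~Cuthbertson,
Asymptotic behavior of the rate of adaptation,
\emph{Ann. Appl. Probab.} \textbf{20} (2010), 978--1004.

\end{thebibliography}

\end{document}
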